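\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{Products in the Chow ring of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a smooth hypersurface of degree $d\geq 3$ every product of $d-1$ cycles of positive codimension is a rational multiple of a power of the hyperplane class. The case $d=3$ is a theorem of Diaz. The same holds on every smooth complete intersection other than a quadric or a linear space, with $\sum(d_i-1)$ factors. For hypersurfaces of dimension at least $d$, we show that the underlying relation for the $k$-th small diagonal of the universal family holds exactly when $k\geq d$.
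\end{abstract}

\maketitle

\section{Introduction}

\noindent Write $A^*(X)$ for the rational Chow ring of a smooth projective variety $X$. The groups $A^i(X)$ are often enormous, but the cycles that arise as products can be very few. The model result is that of Beauville and Voisin \cite{BV}: on a $K3$ surface, all products of two divisors are proportional. Voisin \cite{V1} and Fu \cite{Fu} proved the analogue for cycles of complementary dimension on general Calabi--Yau hypersurfaces and complete intersections. Fu also treated zero-dimensional multiple products on hypersurfaces of general type. See \cite{L2} and \cite{M} for related questions.

For Fano varieties zero-cycles carry no information, and the problem lies in the intermediate codimensions. Diaz \cite{D} proved that on a smooth cubic hypersurface every product of two cycles of positive codimension is a multiple of a power of the hyperplane class $h$. There is a second proof in \cite{FLV}, and intersections of two quadrics are treated in \cite{L1}. Our main result extends Diaz's theorem to all degrees and all codimensions.

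\begin{Thm}\label{main}
Let $X\subset\PP^{n+r}$ be a smooth complete intersection of dimension $n$ and multidegree $(d_1,\dots,d_r)$ over any field. Suppose that $m:=\sum(d_i-1)\geq2$. Then the image of the product map
\[ A^{i_1}(X)\otimes\dots\otimes A^{i_m}(X)\xrightarrow{\ \cdot\ }A^{i_1+\dots+i_m}(X) \]
is $\Q\cdot h^{i_1+\dots+i_m}$ for all $i_1,\dots,i_m>0$.
\end{Thm}

\noindent Thus $d-1$ factors suffice on a hypersurface of degree $d\geq3$: two on a cubic, three on a quartic, and so on. The number of factors does not depend on $n$. By comparison, the triviality theorem of \cite{ELV} for the individual Chow groups covers a range that grows only like a root of $n$.

Diaz deduces his theorem from an identity for the small diagonal,
\begin{equation}\label{cubic}
\delta_3=a\,(\Delta_{12}h_3^n+\Delta_{13}h_2^n+\Delta_{23}h_1^n)+\sum_{i+j+k=2n}a_{ijk}h_1^ih_2^jh_3^k\ \in A^{2n}(X^3).
\end{equation}
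What matters is that $\delta_3$ lies in the ideal generated by the $h_i$. We determine exactly when this happens on the universal family. Let $B$ be the space of complex forms of degree $d$ defining smooth hypersurfaces in $\PP^{n+1}$. Let $\X^k\to B$ be the $k$-th fiber power of the universal hypersurface, and let $\delta_k$ be the class of its small diagonal.

\begin{Thm}\label{family}
Let $n\geq d\geq3$. Then $\delta_k$ lies in the ideal $(h_1,\dots,h_k)$ of $A^*(\X^k)$ if and only if $k\geq d$. Moreover, $N\delta_d\in(h_1,\dots,h_d)$ holds with integer coefficients for $N=d!\sum_{a=1}^n(1-d)^a\neq0$.
\end{Thm}

Hartshorne's conjecture \cite{H}, that $A^i(X)=\Q h^i$ for $i<n/2$, implies that two factors suffice on every Fano hypersurface. We do not prove this stronger statement, and the optimality in Theorem \ref{family} concerns the universal family only.

A preprint of Xu asserts, for all Fano and Calabi--Yau complete intersections, an identity which for hypersurfaces amounts to (\ref{cubic}) \cite[Theorem 1.4(i)]{X}. This would give the two-factor statement. The assertion is false, as the following auxiliary result shows.

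\begin{Prop}\label{quartic}
There is a smooth complex quartic threefold on which no identity of the form (\ref{cubic}) holds.
\end{Prop}

Here is the idea of the proof of Theorem \ref{main}. As in \cite{V1}, \cite{Fu} and \cite{D}, we use the Fano scheme of lines $F$. A key step in \cite{D} is a relation of degree $n-1$ between the tautological classes of $F$. There it is obtained from the Galkin--Shinder relation, which is special to cubics. We observe that the smoothness of $X$ gives such a relation in every multidegree. We multiply it by the cylinder images of the given cycles and push the result back to $X$. The outcome is their product times an explicit constant, and a sign argument shows that this constant is not zero. No genericity is needed.

The non-vanishing in Theorem \ref{family} uses a stratification of the universal family, as in \cite{V2} and \cite{FLV}. Proposition \ref{quartic} uses a nodal degeneration, in the spirit of \cite{C} and \cite{GG}.

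\section{Preliminaries}

\subsection*{Conventions and Notation}
Extending the ground field is injective on rational Chow groups, so we take the field to be algebraically closed. We may also assume that all $d_i\geq2$. In Sections 2 and 3 we assume $2\leq m\leq n-1$. We fix the following notation:
\begin{itemize}
\item $X\subset\PP(V)=\PP^{n+r}$, as in Theorem \ref{main}, and $e_i:=d_i-1$;
\item $G$, the Grassmannian of lines, with tautological subbundle $\E^\vee\subset V\otimes\OO_G$;
\item $\mathbb F\subset G\times\PP(V)$, the universal line;
\item $x:=c_1(\OO(1))$ and $y:=c_1(\E)-x$, the Chern roots of $\E$ on $\mathbb F$;
\item $F\subset G$, the zero scheme of the section of $\bigoplus\Sym^{d_i}\E$ given by the equations of $X$;
\item $E(t):=\prod_{i=1}^r\prod_{a=1}^{d_i}\bigl(a+(d_i-a)t\bigr)$;
\item $[t^j]\,g$, the coefficient of $t^j$ in a power series $g$.
\end{itemize}
Pull-backs are usually omitted from the notation.

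\subsection{Cycles of degree zero}
Let $K^i\subset A^i(X)$ be the subspace of classes $\alpha$ with $\deg(\alpha h^{n-i})=0$, and put $K=\bigoplus K^i$. Then $A^i(X)=\Q h^i\oplus K^i$ and $hK\subset K$.

\begin{Lem}\label{K}
We have $K^0=K^1=0$ and $h^rK=0$. If $i+j<n$, then $K^i\cdot A^j(X)\subset K^{i+j}$.
\end{Lem}
\begin{proof}
Since $n\geq3$, the Grothendieck--Lefschetz theorem gives $K^1=0$. If $\iota$ is the embedding of $X$, then $\iota_*K=0$ and $\iota^*\iota_*\alpha=d_1\cdots d_r\,h^r\alpha$. Hence $h^rK=0$.

By the weak Lefschetz theorem and Poincar\'e duality, $K^i$ is homologically trivial unless $2i=n$. So $h\alpha$ is homologically trivial for every $\alpha\in K$, and the last assertion follows.
\end{proof}

\subsection{The Fano scheme of lines}
The scheme $F$ may be singular or of excess dimension. We therefore use the localized top Chern class $[F]^{\rm vir}\in A_{2n-2-m}(F)$ of its defining section \cite[\S14.1]{F}. Such classes commute with flat pull-back. They also have the following property, by the functoriality of Gysin maps \cite[Theorem 6.5]{F}:
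\begin{itemize}
\item[$(*)$] Let $\mathcal V'\subset\mathcal V$ be a subbundle. Suppose that a section of $\mathcal V$ induces a regular section of $\mathcal V/\mathcal V'$, with zero scheme $Z$. Then its localized top Chern class maps to $c_{\rm top}(\mathcal V')\cap[Z]$ in $A_*(Z)$.
\end{itemize}

Apply alterations \cite{dJ} to the components of a cycle representing $[F]^{\rm vir}$. This gives a smooth projective scheme $T$, possibly disconnected, a morphism $T\to F$, and a class $\nu\in A^0(T)$ that pushes forward to $[F]^{\rm vir}$. Let $p:P\to T$ be the induced family of lines and $q:P\to X$ the evaluation map. For $z\in A^*(P)$ put
\[ \partial z:=p^*p_*z\in A^*(P),\qquad \langle z\rangle:=q_*(\nu z)\in A^*(X). \]
The map $z\mapsto\langle z\rangle$ is $A^*(X)$-linear, and $h$ pulls back to $x$.

\begin{Lem}\label{one}
Let $f\in\Q[x,y]$ be homogeneous of degree $n-1-m+j$, with $j\geq0$. Then
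\[ \langle f\rangle=[t^j]\bigl((1-t)E(t)f(t,1)\bigr)\cdot h^j. \]
\end{Lem}
\begin{proof}
The preimage $\mathbb F_X$ of $X$ in $\mathbb F$ is the bundle of lines in $V/\OO_X(-1)$, and $y$ is its relative hyperplane class. So $y^{n+r-1}$ and $y^{n+r}$ push forward to $1$ and $-h$, and all other powers of $y$ push forward to zero.

The kernel of $\Sym^{d_i}\E\to\OO(d_i)$ has Chern roots $ay+(d_i-a)x$ for $1\leq a\leq d_i$. By $(*)$, the push-forward of $\nu$ from $P$ to $\mathbb F_X$ is the product of all these roots, namely $y^{m+r}E(x/y)$. Multiply by $f$ and push forward to $X$.
\end{proof}

\begin{Lem}\label{two}
For $\alpha\in K$ we have $\langle\partial\alpha\rangle=0$.
\end{Lem}
\begin{proof}
We have $\langle\partial\alpha\rangle=\Gamma_*\alpha$, where $\Gamma\in A^m(X\times X)$ is the push-forward of $\nu$ from $P\times_TP$. Over the complement of the diagonal, $\mathbb F\times_G\mathbb F\to\PP(V)^2$ is an isomorphism, and there
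\[ \Sym^{d_i}\E=\bigoplus_{a=0}^{d_i}\OO(a,d_i-a). \]
The components with $a=0$ and $a=d_i$ cut out $X\times X$. By $(*)$,
\[ \Gamma=\prod_{i=1}^r\prod_{a=1}^{d_i-1}\bigl(ah_1+(d_i-a)h_2\bigr) \]
away from the diagonal. As $m<n$, this holds on all of $X\times X$. A polynomial in $h_1,h_2$ acts as zero on $K$.
\end{proof}

\begin{Lem}\label{leibniz}
For $\alpha,\beta\in A^*(X)$ and $b\geq0$, the following hold in $A^*(P)$:
\begin{align}
(y-x)\,\partial\alpha\,\partial\beta&=\partial(\alpha\beta)-\alpha\,\partial\beta-\beta\,\partial\alpha,\label{L1}\\
y^b\,\partial\alpha&=\partial(h^b\alpha)-\frac{y^b-x^b}{y-x}\,\alpha.\label{L2}
\end{align}
\end{Lem}
\begin{proof}
By the projective bundle formula, $\alpha=\alpha_0+x\,\partial\alpha$ and $\beta=\beta_0+x\,\partial\beta$ with $\alpha_0,\beta_0\in A^*(T)$. The classes $x+y$ and $xy$ come from $T$, and $x^2=(x+y)x-xy$. Hence
\[ \partial(\alpha\beta)=\alpha_0\,\partial\beta+\beta_0\,\partial\alpha+(x+y)\,\partial\alpha\,\partial\beta, \]
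which is (\ref{L1}). Taking $\beta=h$ gives $y\,\partial\alpha=\partial(h\alpha)-\alpha$, and (\ref{L2}) follows by induction on $b$.
\end{proof}

\subsection{A tautological relation}
Define
\[ u(t)=\sum_{a\geq0}u_at^a:=\frac1{(1-t)\prod_{i}(1+e_it)},\qquad \tilde u(t):=\sum_{b=0}^nu_{n-b}t^b, \]
and consider the integral polynomial of degree $n-1$
\[ \rho(x,y):=\sum_{a=0}^nu_a\,\frac{x^{n-a}y^a-x^ay^{n-a}}{y-x}. \]
It satisfies
\begin{equation}\label{rho}
(1-t)\rho(t,1)\equiv\tilde u(t)-u(t)\pmod{t^{n+1}}.
\end{equation}

\begin{Prop}\label{relation}
We have $\rho(x,y)=0$ in $A^{n-1}(P)$.
\end{Prop}
\begin{proof}
Since $X$ is smooth, the Jacobian matrix of its equations gives a surjection $V\otimes\OO_P\to\bigoplus\OO(e_i)$. This surjection kills $\E^\vee$, because the lines lie on $X$. The kernel of the induced map on $V/\E^\vee$ is a vector bundle of rank $n-1$, with total Chern class $u(x)/(1-y)$. Its $n$-th Chern class is zero, so
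\[ \sum_{a=0}^nu_ax^ay^{n-a}=0. \]
Now apply $\partial$, which sends a polynomial $f(x,y)$ to $\bigl(f(y,x)-f(x,y)\bigr)/(y-x)$.
\end{proof}

\begin{Rem}
For a cubic threefold the relation reads $6c_1(\E)^2=10c_2(\E)$. This agrees with the classical degrees $45$ and $27$.
\end{Rem}

\section{A product formula}

\begin{Prop}\label{formula}
Let $s\geq1$ and $j\geq0$. Let $\alpha_1,\dots,\alpha_s\in K$ be homogeneous classes whose codimensions add up to less than $n$. Let $f\in\Q[x,y]$ be homogeneous of degree $n-1-m+s+j$. If $s\geq2$, assume that $\deg f\geq r+s-2$. Then
\[ \langle f\,\partial\alpha_1\cdots\partial\alpha_s\rangle=(-1)^s\,[t^j]\left(\frac{E(t)f(t,1)}{(1-t)^{s-1}}\right)\cdot h^j\alpha_1\cdots\alpha_s. \]
\end{Prop}
\begin{proof}
Put $g_b=(y^b-x^b)/(y-x)$, and note that $\deg f>j$. We use induction on $s$.

For $s=1$ we may take $f=x^ay^b$. By (\ref{L2}) and Lemmas \ref{two} and \ref{one},
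\[ \langle f\,\partial\alpha_1\rangle=-\langle x^ag_b\rangle\,\alpha_1=-[t^j]\bigl(E(t)(t^a-t^{a+b})\bigr)\cdot h^j\alpha_1. \]
The term $t^{a+b}$ does not contribute, so this is the required formula.

Let $s\geq2$ and $b=\deg f$. By linearity it suffices to treat $f=y^b$ and $f=(y-x)f'$. In both cases we reduce to $s-1$ classes and a polynomial of degree $b-1$. This preserves $j$ and the hypotheses.

Suppose that $f=y^b$. Since $b\geq r$, we have $h^b\alpha_s=0$, and (\ref{L2}) gives
\[ \langle y^b\,\partial\alpha_1\cdots\partial\alpha_s\rangle=-\langle g_b\,\partial\alpha_1\cdots\partial\alpha_{s-1}\rangle\,\alpha_s. \]
By induction we obtain the stated formula with $1-t^b$ in place of $f(t,1)=1$. Again $t^b$ does not contribute.

Suppose that $f=(y-x)f'$. Apply (\ref{L1}) to $\alpha_{s-1}$ and $\alpha_s$. By Lemma \ref{K} we have $\alpha_{s-1}\alpha_s\in K$, so the induction hypothesis applies to the three resulting terms. Each is equal to
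\[ (-1)^{s-1}\,[t^j]\left(\frac{E(t)f'(t,1)}{(1-t)^{s-2}}\right)\cdot h^j\alpha_1\cdots\alpha_s, \]
and they occur with signs $+,-,-$. This gives the formula.
\end{proof}

The next lemma shows that the coefficient is non-zero for $f=\rho$ and $j<r$.

\begin{Lem}\label{sign}
The series $(-1)^nE(\tilde u-u)$ has positive constant term and non-negative coefficients in all degrees less than $r$.
\end{Lem}
\begin{proof}
We work modulo $t^r$ in the final comparisons, and write $\succeq$ for coefficientwise inequality. For $0\leq l\leq r$, define $u^{(l)}$ and $\tilde u^{(l)}$ like $u$ and $\tilde u$, using only $e_1,\dots,e_l$. Put $w_l=u^{(l)}_n$. For $l\geq1$,
\[ u^{(l)}(-t)=\frac1{1-t^2}\cdot\frac{1-t}{\prod_{i\leq l}(1-e_it)}. \]
The second factor has constant term $1$ and non-negative coefficients. For $l=r$ its coefficient of $t^2$ is positive, because $m\geq2$. Hence $w_l\leq0$ if $n$ is odd, while $w_l\geq1$ and $w_r\geq2$ if $n$ is even.

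The recursion $u^{(l)}_a+e_lu^{(l)}_{a-1}=u^{(l-1)}_a$ gives $(t+e_l)\tilde u^{(l)}=e_lw_l+t\,\tilde u^{(l-1)}$. Put
\[ \Pi=\prod_{i=1}^r(t+e_i),\qquad \Pi^*=\prod_{i=1}^r(1+e_it),\qquad \Pi_l=e_lt^{r-l}\prod_{i<l}(t+e_i). \]
Iterating the recursion, and telescoping, we find
\[ \Pi\,\tilde u\equiv\sum_{l=1}^rw_l\Pi_l,\qquad \Pi\equiv\sum_{l=1}^r\Pi_l\pmod{t^r}. \]
Both $\Pi$ and $\Pi^*$ are products of some of the factors defining $E$, those with $a=e_i$ and with $a=1$ respectively. So $E'=E/\Pi$ and $E''=E/\Pi^*$ are polynomials with non-negative coefficients, and
\[ E\tilde u\equiv E'\sum w_l\Pi_l,\qquad Eu=E''/(1-t). \]

If $n$ is odd, then $Eu\succeq0\succeq E\tilde u$. If $n$ is even, then
\[ E\tilde u\succeq E'\Pi=E''\Pi^*\succeq E''/(1-t)=Eu, \]
because the coefficients of $\Pi^*$ in degrees less than $r$ are at least $1$. In both cases the constant term is $(-1)^nE(0)(w_r-1)>0$.
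\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent Put $c=i_1+\dots+i_m$. The image contains $h^c$, and we may assume $c\leq n$. Then $m\leq n$, so $X$ is Fano. It is therefore rationally chain connected \cite[V.2.13]{K}, and $A^n(X)=\Q h^n$. Thus we may assume $m\leq c\leq n-1$, and Sections 2 and 3 apply.

Decompose each factor according to $A^i(X)=\Q h^i\oplus K^i$ and expand the product. Every term other than the pure power of $h$ is a multiple of a class
\[ h^j\alpha_1\cdots\alpha_s,\qquad s\geq1,\quad j=m-s,\quad \alpha_i\in K, \]
of codimension at most $n-1$. We show that this class is zero.

By Lemma \ref{K} we may assume that $j<r$ and that each $\alpha_i$ has codimension at least $2$. Then
\[ n-1\geq j+2s=m+s\geq r+s. \]
So Proposition \ref{formula} applies to $f=\rho$. Together with Proposition \ref{relation} and (\ref{rho}), it gives
\[ 0=\langle\rho\,\partial\alpha_1\cdots\partial\alpha_s\rangle=(-1)^s\,[t^j]\left(\frac{E(\tilde u-u)}{(1-t)^s}\right)\cdot h^j\alpha_1\cdots\alpha_s. \]
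All coefficients of $(1-t)^{-s}$ are positive, so the constant on the right is non-zero by Lemma \ref{sign}. Hence $h^j\alpha_1\cdots\alpha_s=0$. \qed

\section{Proof of Theorem \ref{family}}

\noindent From now on the ground field is $\mathbb C$. In this section $r=1$, so that $u_n-1=\sum_{a=1}^n(1-d)^a$. This is non-zero because $d\geq3$.

\subsection{The case $k\geq d$}
Since $\delta_{k+1}=\delta_k\Delta_{k,k+1}$, it suffices to prove the integral statement. The relative Fano scheme $\mathcal F\to B$ has smooth total space, being open in a vector bundle over $G$. Put $T=\X^{d-1}\times_B\mathcal F$. Let $P\to T$ be the universal line and $q:P\to\X^d$ the evaluation map.

The proofs of Lemmas \ref{one} and \ref{leibniz} and of Proposition \ref{relation} apply to this family, with $\nu=1$, $x=h_d$ and integer coefficients. In particular $q_*y^{n-d}=d!$.

For $i<d$ put $\alpha_i=\Delta_{id}$, so that $\delta_d=\alpha_1\cdots\alpha_{d-1}$. We have $h_d\alpha_i=h_i\alpha_i$, and $h_i$ comes from $T$. So (\ref{L2}) gives $y\,\partial\alpha_i=h_i\,\partial\alpha_i-\alpha_i$. Modulo $(h_1,\dots,h_d)$ we obtain
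\[ 0=\rho\prod_{i<d}\partial\alpha_i\equiv(u_n-1)\,y^{n-1}\prod_{i<d}\partial\alpha_i\equiv(-1)^{d-1}(u_n-1)\,y^{n-d}\,q^*\delta_d. \]
Applying $q_*$ shows that $N\delta_d\in(h_1,\dots,h_d)$.

\begin{Rem}
On a fiber $X$, multiplication by $dh$ equals $\iota^*\iota_*$. It kills integral cycles of degree zero and takes values in $\mathbb Z[h]$. Hence $dN\,\alpha_1\cdots\alpha_{d-1}\in\mathbb Z[h]$ in the integral Chow ring whenever the $\alpha_i$ have degree zero.
\end{Rem}

\subsection{The case $k\leq d-1$}
Let $\bar B$ be the vector space of all forms of degree $d$, and let $b=\dim\bar B$. Fix an affine chart $\A\subset\PP^{n+1}$ and put
\[ \U=\{(W,x_1,\dots,x_k)\in\bar B\times\A^k \mid W(x_1)=\dots=W(x_k)=0\}. \]
The part $\U_B$ lying over $B$ is open in $\X^k$, and every $h_i$ vanishes on it. So it suffices to show that $\delta_k\neq0$ in $A_{b+n}(\U_B)$. By the localization sequence, this follows from the two lemmas below.

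A double point together with $l\leq d-1$ further points imposes independent conditions on $\bar B$, as products of linear forms show. For a partition $\pi$ of $\{1,\dots,k\}$ into $l$ blocks, consider the locus in $\U$ where the coincidences among the $x_i$ are exactly those of $\pi$. It is a vector bundle over an open subset of $\A^l$. Its closure $\Delta_\pi$ has dimension $b+ln$.

\begin{Lem}
We have $\delta_k\neq0$ in $A_{b+n}(\U)$.
\end{Lem}
\begin{proof}
Write $\A=\mathbb C\times\mathbb C^n$, and let $\mathbb G_m$ act by scaling the second factor. By the stratification, the $[\Delta_\pi]$ generate the equivariant Chow group of $\U$ over $A^*_{\mathbb G_m}(\mathrm{pt})=\Q[\tau]$. The ordinary Chow group is the quotient of the equivariant one by the multiples of $\tau$ \cite[\S2.3]{Br}. So if $\delta_k=0$, there is an equivariant relation
\[ \delta_k=\sum_{|\pi|\geq2}c_\pi\,\tau^{n(|\pi|-1)}[\Delta_\pi],\qquad c_\pi\in\Q. \]

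Take an invariant $W_0\in\bar B$ whose zero locus in $\A$ is $\Theta\times\mathbb C^n$, where $\Theta$ consists of $d$ distinct points. The map $\U\to\bar B$ is smooth along the fiber $\Theta^k\times\mathbb C^{nk}$ over $W_0$. On this fiber $[\Delta_\pi]$ restricts to $\tau^{n(k-|\pi|)}\mathbf 1_\pi$, where $\mathbf 1_\pi$ is the characteristic function of the corresponding diagonal of $\Theta^k$. We obtain a non-trivial linear relation among the $\mathbf 1_\pi$.

But every pattern of coincidences occurs in $\Theta^k$, since $k\leq d$. So the $\mathbf 1_\pi$ are linearly independent, by triangularity. This is a contradiction.
\end{proof}

\begin{Lem}
Every cycle of dimension $b+n$ supported on $\U\setminus\U_B$ is zero in $A_{b+n}(\U)$.
\end{Lem}
\begin{proof}
Let $Z\subset\U\times\PP^{n+1}$ consist of the $(W,x_1,\dots,x_k,o)$ such that $W$ is singular at $o$. It maps properly onto $\U\setminus\U_B$. So it suffices to show that $A_{b+n}(Z)$ maps to zero.

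Stratify by the coincidences among $x_1,\dots,x_k,o$. Since $k\leq d-1$, the scheme $Z$ is a vector bundle over each stratum of $\A^k\times\PP^{n+1}$. Let $\pi$, with $l$ blocks, be the pattern of the $x_i$.

If $o$ equals some $x_i$, the stratum is open in $\A^l$. It contributes one generator of $A_*(Z)$, of dimension $b+(l-1)n-1$. This is different from $b+n$.

Otherwise the stratum is open in $\A^l\times\PP^{n+1}$. Its generators are indexed by linear subspaces $\Lambda\subset\PP^{n+1}$. The generator $Z_{\pi,\Lambda}$ is the closure of the locus where $o\in\Lambda$, and it has codimension $n+2$ in $\Delta_\pi\times\Lambda$.

Now $Z\cap(\Delta_\pi\times\Lambda)$ is the zero locus of a section of the first jet bundle of $\OO(d)$. This bundle has rank $n+2$ and is pulled back from $\Lambda$. Each further coincidence lowers the dimension by at least $n$, so $Z_{\pi,\Lambda}$ is the only component of the zero locus. By \cite[Proposition 14.1]{F}, a positive multiple of $[Z_{\pi,\Lambda}]$ is the top Chern class of the bundle. That class is zero because $\dim\Lambda<n+2$.
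\end{proof}

\section{Proof of Proposition \ref{quartic}}

\subsection{A nodal threefold}
Let $z_0,\dots,z_5$ be coordinates on the weighted projective space $\PP'=\PP(1,1,1,1,1,2)$. Let $H$ be the space of pairs of forms of weights $2$ and $4$. The general member of the resulting family is a smooth quartic threefold.

Put $Q=z_1z_2-z_3z_4$ and $D_2=\{z_0=z_5=Q=0\}\cong\PP^1\times\PP^1$. Order the rulings so that the line $z_1=z_3=0$ has bidegree $(1,0)$. On $D_2$ choose general forms $a_1,a_2$ of bidegree $(2,0)$ and $b_1,b_2$ of bidegree $(0,2)$. Let $L$ be a general $2\times2$ matrix of forms of weight $2$ with $L_{ij}|_{D_2}=a_ib_j$. Put $W=\det L$ and $X_0=\{Q=W=0\}$. This threefold contains $D_2$ and the surfaces
\[ D_1=\{z_1=z_3=W=0\},\qquad D_3=\{Q=L_{11}=L_{12}=0\}. \]
The degrees of $D_1,D_2,D_3$ are $2,2,4$. The curves $D_1\cap D_2$ and $D_3\cap D_2=\{a_1=0\}$ consist of different lines of one ruling. Hence
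\begin{equation}\label{empty}
D_1\cap D_2\cap D_3=\emptyset.
\end{equation}

\begin{Lem}\label{nodes}
The singularities of $X_0$ are nodes. They form a set $\Sigma=\Sigma_1\sqcup\Sigma_2\sqcup\Sigma_3$ with $D_i\cap\Sigma=\Sigma_i$. Moreover:
\begin{enumerate}
\item[(a)] the smoothing parameters $t_p$ of the nodes have independent differentials at $(Q,W)\in H$;
\item[(b)] for $p\in\Sigma_i$, the vanishing cycle $v_p$ of a nearby smooth fiber is not in the span of the $v_{p'}$ with $p'\in\Sigma\setminus\Sigma_i$.
\end{enumerate}
\end{Lem}
\begin{proof}
The forms of weight $2$ vanishing on $D_2$ have no other base points. By Bertini's theorem, $X_0$ avoids the singular point of $\PP'$, and outside $D_2$ it has only the nodes
\[ \Sigma_1=\{z_1=\dots=z_4=W=0\},\qquad\Sigma_3=\{Q=0,\ L=0\}. \]
For the same reason $\Sigma_1$ avoids $D_3$, the set $\Sigma_3$ avoids $D_1$, and $z_0\neq0$ on $\Sigma_1\cup\Sigma_3$.

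Write $W\equiv z_0f+z_5g$ modulo $Q$. The singular points on $D_2$ form the set $\Sigma_2=\{f=g=0\}\cap D_2$. Adding $z_0\ell+cz_5$ to an entry of $L$, with $\ell$ linear and $c$ constant, changes $(f,g)|_{D_2}$ by some $\pm a_ib_j(\ell,c)$. These sections generate $\OO_{D_2}(3)\oplus\OO_{D_2}(2)$. So $\Sigma_2$ is reduced and finite, consists of nodes, and avoids $D_1\cup D_3$.

At a node $p$ there is a relation $\lambda_p\,dQ+\mu_p\,dW=0$, and up to a non-zero factor
\[ dt_p(Q',W')=\lambda_pQ'(p)+\mu_pW'(p). \]
Here $\mu_p=0$ exactly on $\Sigma_1$, and $\lambda_p=0$ on $\Sigma_3$.

(a) The forms $Q'=z_0^2$ and $Q'=z_5$ separate the two points of $\Sigma_1$. It remains to see that $\Sigma_2\cup\Sigma_3$ imposes independent conditions in weight $4$. The sets $\Sigma_2$ and $\Sigma_3$ are complete intersections of types $(2,2,3)$ in $\PP^3$ and $(2,2,2,2)$ in $\PP^4$, so each of them does. The forms $\sum L_{ij}Q_{ij}$, with $Q_{ij}$ of weight $2$, vanish on $\Sigma_3$ and restrict onto all of $H^0(\OO_{D_2}(4))$. This proves (a).

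(b) Let $\Omega$ be the Euler form of $\PP'$. For forms $\phi,\psi$ of weights $1$ and $3$, consider on a nearby fiber $\{Q_t=W_t=0\}$ the cohomology class
\[ \omega=\operatorname{Res}\Bigl(\frac\phi{Q_t}+\frac\psi{W_t}\Bigr)\frac\Omega{Q_tW_t}. \]
Choose a linear form $\ell$ with $\ell(p)\neq0$. The integral of $\operatorname{Res}\,\Omega/(\ell Q_tW_t)$ over $v_p$ is $t_p$ times a unit. Differentiating in the direction $(\ell\phi,\ell\psi)$ shows that $\int_{v_p}\omega$ tends to a non-zero multiple of $\lambda_p\phi(p)+\mu_p\psi(p)$ as the fiber tends to $X_0$.

For $p$ in $\Sigma_1$, $\Sigma_2$ or $\Sigma_3$, take $(\phi,\psi)$ to be $(z_0,0)$, a suitable $(0,\ell L_{ij})$, or $(0,z_0^3)$ respectively. The limit is then non-zero at $p$ and zero on the other two sets of nodes.
\end{proof}

\subsection{A test cycle}
Suppose that (\ref{cubic}) holds for every smooth quartic threefold. Its coefficients are determined in cohomology, and multiplying by $h_1h_2h_3$ gives $a_{222}=1/16$. Write $\X$ for the family over $H$. By spreading out \cite[Theorem 3.1]{V2}, the identity holds on $\X^3$ over a dense Zariski open set $H^\circ\subset H$.

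By Lemma \ref{nodes}(a), the $t_p$ are local coordinates on a general slice of dimension $|\Sigma|$ through $(Q,W)$. Choose rationally independent numbers $r_p>0$. For small $\epsilon$, the torus $\mathbb T=\{|t_p|=\epsilon^{r_p}\}$ lies in $H^\circ$, since one monomial of a non-zero convergent power series dominates there. Write $\mathbb T=\mathbb T_1\times\mathbb T_2\times\mathbb T_3$ according to the partition of $\Sigma$.

Let $X^\circ$ be the complement in $X_0$ of small closed balls around the nodes. Topologically, $\X_{\mathbb T}$ is obtained from $X^\circ\times\mathbb T$ by attaching bundles of Milnor fibers $M_p$, and the bundle attached at $p$ depends only on $t_p$. Let $\Y_i\to\mathbb T_i$ be the bundle obtained from $X^\circ\times\mathbb T_i$ by attaching only those with $p\in\Sigma_i$. Let $X_i\subset X_0$ be the union of $X^\circ$ and the balls around $\Sigma_i$. It contains $D_i$. We have collapsing maps $c_i:\Y_i\to X_i$ and an open embedding
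\[ \Y_1\times\Y_2\times\Y_3\hookrightarrow\X^3_{\mathbb T}. \]

\begin{Lem}
There is a class $\Gamma_i\in H_4(\Y_i,\Q)$ with $c_{i*}\Gamma_i=[D_i]$.
\end{Lem}
\begin{proof}
View the part of $D_i$ outside the balls as a $4$-chain in one fiber. Its boundary is a sum of $3$-cycles in the $M_p$ with $p\in\Sigma_i$. Each of these is homologous in $M_p$ to a multiple of $v_p$.

By Lemma \ref{nodes}(b) and Poincar\'e duality, there is a rational $3$-cycle $v_p^*$ with $v_p^*\cdot v_p=1$ and $v_p^*\cdot v_{p'}=0$ for all $p'\notin\Sigma_i$. We can therefore choose it disjoint from these $M_{p'}$, so that it lies in the fiber of $\Y_i$. Carry it around the circle $|t_p|=\epsilon^{r_p}$. By the Picard--Lefschetz formula, it sweeps out a $4$-chain whose boundary lies in $M_p$ and is homologous there to $\pm v_p$.

Adding multiples of these chains, and chains in the $M_p$, closes up the original chain to a cycle $\Gamma_i$. Outside the balls, the added chains have three-dimensional image under $c_i$. The balls are contractible, so $c_{i*}\Gamma_i=[D_i]$.
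\end{proof}

We evaluate (\ref{cubic}) on $\Gamma_1\times\Gamma_2\times\Gamma_3$. The small diagonal of $X^\circ$ is closed in $X_1\times X_2\times X_3$ and lies in the smooth locus. Its Thom class pulls back under $c_1\times c_2\times c_3$ to the restriction of $\delta_3$. By (\ref{empty}) this diagonal is disjoint from $D_1\times D_2\times D_3$. So the left side gives $0$.

Each $h_i$ is pulled back from $X_i$, so every term containing some $h_i^3$ gives $0$ as well. The right side therefore gives
\[ a_{222}\,\deg D_1\,\deg D_2\,\deg D_3=\frac{2\cdot2\cdot4}{16}=1. \]
This contradiction proves Proposition \ref{quartic}. \qed

\end{document}
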